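\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\def\cA{\mathcal{A}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cN{\mathcal{N}}
\def\cU{\mathcal{U}}
\def\bR{\mathbb{R}}
\def\bC{\mathbb{C}}
\def\bQ{\mathbf{Q}}
\def\ffi{\varphi}
\def\eps{\varepsilon}
\def\im{\sqrt{-1}}
\def\TS{TS\bigl(\cA_R^{(n)}\bigr)}
\def\Qe{Q^{\mathrm{eff}}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title[Free TCI for non-microstates free entropy]
{Free transportation cost inequalities for non-microstates free entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We prove the free transportation cost inequality for the non-microstates free
entropy, with the optimal constant, relative to the Gibbs distribution of any
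uniformly convex potential in several non-commuting variables. For free product
reference distributions we remove convexity: with $C^2$ potentials, the
inequality holds if and only if it holds for each factor.
\end{abstract}

\section*{Introduction}

Talagrand's transportation cost inequality (TCI) \cite{T} says that the squared
Wasserstein distance to the Gaussian measure is at most twice the relative
entropy. Its free analogue in one variable is due to Ph.~Biane and
D.~Voiculescu \cite{BV}, and was extended to convex potentials in \cite{HPU}.
F.~Hiai and Y.~Ueda \cite[Theorem 2.2]{HU} then treated several variables. They
showed that
\begin{equation}\label{F-0.1}
W_2(\tau,\tau_\bQ)^2\le\frac2\rho
\Biggl(-\chi(\tau)+\tau\Biggl(\sum_{i=1}^nQ_i(X_i)\Biggr)+B_\bQ\Biggr)
\end{equation}
for every tracial distribution $\tau$, provided that all
$Q_i(x)-\frac\rho2x^2$ are convex. Here $\chi$ is the microstates free entropy,
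$\tau_\bQ$ is the free product of the equilibrium measures of the $Q_i$, and
$B_\bQ$ is a normalizing constant.

This has since been developed in two directions. On the microstates side, the
random matrix method has produced TCI's for the orbital free entropy
\cite{HMU,BD} and for Gibbs types of strongly convex potentials \cite{J2}. On
the other side, Y.~Dabrowski \cite{D1} replaced $\chi$ by the non-microstates
free entropy $\chi^*$ when the reference distribution is semicircular, and he
pointed out that his result does not cover the other potentials of \cite{HU}.
Since $\chi\le\chi^*$ \cite{BCG}, a TCI for $\chi^*$ is the stronger statement.
It is now known to be strictly stronger: there are distributions with
$-\infty=\chi<\chi^*$ as a consequence of \cite{JNVWY}, and also distributions
with $-\infty<\chi<\chi^*$ \cite{O,J3}. Matrix approximation of $\tau$ therefore
cannot prove it. As far as we know, the semicircular case is the only
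multi-variable case of the TCI for $\chi^*$ in the literature.

We first prove \eqref{F-0.1} with $\chi^*$ in place of $\chi$ and with the same
optimal constant. The sum $\sum_iQ_i(X_i)$ may be replaced by any uniformly
convex potential. The variables may interact, and no smoothness is assumed. We
then ask whether convexity is needed for the product distributions $\tau_\bQ$,
and find that it is not. For arbitrary confining $C^2$ potentials, $\tau_\bQ$
satisfies a TCI for $\chi^*$ if and only if each factor satisfies the
one-variable free TCI, and the constant does not depend on $n$. For real
analytic potentials this happens exactly in the regular one-cut regime. For
example, with $Q_i(x)=x^4/4+cx^2/2$ the inequality holds if and only if $c>-2$,
whereas \eqref{F-0.1} requires $c>0$.

Our basic tool is a free version of the innovation process of filtering theory
\cite{FKK}, which also underlies stochastic localization \cite{E}. Up to a time
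change it is Dabrowski's reversed free Brownian motion \cite{D2}. The use of the
resulting F\"ollmer drift for functional inequalities follows J.~Lehec
\cite{Le}. Lower bounds for $\chi$ by controlled free Brownian motions go back
to \cite{BCG}, and convex free control problems were studied in
\cite{D3,GJNP}. The main new steps are these. Every tuple has a conditional
expectation whose $\chi$ is at least the $\chi^*$ of the tuple itself. The
difference of two values of $\chi^*$ can be computed along a common innovation
process. Finally, a tuple can be made free by conjugating it with unitaries
whose distance to $1$ is controlled by Voiculescu's liberation gradient
\cite{V6}.

The innovation process is constructed in \S1. In \S2 we treat convex potentials
(Theorem \ref{T-2.1}) and obtain a logarithmic Sobolev inequality as well.
Non-convex potentials are the subject of \S3 (Theorem \ref{T-3.1} and Corollary
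\ref{C-3.2}). In \S4 we answer the question left open in \cite[\S3]{HU} on the
TCI for the entropy $\eta_R$. Two points are not settled here. We do not
determine the best constant in the non-convex case, and we do not know whether
the regularity assumed there (a lower bound on $Q_i''$) can be dropped.

\section{Preliminaries}

\subsection{Notations}
We work in a tracial $W^*$-probability space $(M,\ffi)$, which is enlarged
whenever necessary. The trace-preserving conditional expectation onto a von
Neumann subalgebra $P$ is $E_P$. A \emph{tuple} is an $n$-tuple of self-adjoint
elements, bounded unless it is said to lie in $L^2$. For tuples we write
$\<X,Y\>=\sum_i\ffi(X_iY_i)$, $\|X\|_2^2=\<X,X\>$,
$\|X\|_1=\sum_i\ffi(|X_i|)$ and $\|X\|_\infty=\max_i\|X_i\|$. A free Brownian
motion always has $n$ free components.

We often use the following standard fact. If $P$ and $D$ are free with
amalgamation over $C$, and $C\subset P_0\subset P$, then
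\begin{equation}\label{F-1.1}
E_{P_0\vee D}(x)=E_{P_0}(x),\qquad x\in L^2(P).
\end{equation}

\subsection{Distributions and Wasserstein distance}
As in \cite{HU}, let $\cA_R^{(n)}$ be the universal free product of $n$ copies of
$C([-R,R])$. Its tracial state space $\TS$ is the weakly* compact convex set of
distributions $\tau_X$ of tuples $X$ with $\|X\|_\infty\le R$. For a function
$V$ of distributions we write $V(X)$ for $V(\tau_X)$. The distance
$W_2(\tau,\tau')$ is the infimum of $\|X-Y\|_2$ over all pairs of tuples in a
common space with $\tau_X=\tau$ and $\tau_Y=\tau'$.

\begin{itemize}
\item[$1^\circ$] $W_2$ is a metric, and $W_2^2$ is jointly convex and weakly*
lower semi-continuous. For $n=1$ it is the classical Wasserstein distance (see
\cite{BV} and \cite[\S1.3]{HU}).
\end{itemize}

\subsection{Free entropies}
Put $\Sigma(\mu)=\iint\log|x-y|\,d\mu(x)\,d\mu(y)$. The following properties of
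$\chi$ are found in \cite{V2} and \cite[Chap.~6]{HP}.

\begin{itemize}
\item[$2^\circ$] For one variable $x$ with distribution $\mu$,
$$
\chi(x)=\Sigma(\mu)+\tfrac34+\tfrac12\log2\pi\le\tfrac12\log2\pi+\tfrac12\ffi(x^2),
$$
with equality for a standard semicircular. The entropy $\chi$ is subadditive,
and $\chi(X)=\sum_i\chi(X_i)$ when the $X_i$ are free. It is upper
semi-continuous under convergence in distribution with bounded norms. It is
unchanged by orthogonal linear transformations, and by adding to each variable
a self-adjoint polynomial in the preceding ones.
\end{itemize}

Let $B\subset M$ be a von Neumann subalgebra. A tuple $\xi$ in
$L^2(W^*(B,X))$ is the \emph{conjugate system} of $X$ relative to $B$ if
$$
\ffi(\xi_iw)=\sum_{w=aX_ib}\ffi(a)\ffi(b)
$$
for every word $w$ in $X_1,\dots,X_n$ and elements of $B$. The sum runs over the
occurrences of the letter $X_i$. When $B=\bC$ we omit ``relative to $B$'' and
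put $\Phi^*(X)=\|\xi\|_2^2$. With $S$ a standard semicircular system free from
$X$, Voiculescu \cite{V5} defines
\begin{equation}\label{F-1.2}
\chi^*(X)=\frac n2\log2\pi e+\frac12\int_0^\infty
\Bigl(\frac n{1+s}-\Phi^*(X+\sqrt s\,S)\Bigr)ds .
\end{equation}
We use the following results of \cite{V5}, together with the inequality
$\chi\le\chi^*$ of \cite{BCG}.

\begin{itemize}
\item[$3^\circ$] A conjugate system relative to $B$ remains one relative to
$B\vee D$ when $D$ is free from $W^*(B,X)$. A standard semicircular system $S$
free from $B$ is its own conjugate system. If $S$ is free from $W^*(B,X)$ and
$E$ is the expectation onto $W^*(B,X+\sqrt s\,S)$, then $X+\sqrt s\,S$ has the
conjugate system $s^{-1/2}E(S)$ relative to $B$. This equals $E(\xi)$ if $X$
has a conjugate system $\xi$ relative to $B$.
\item[$4^\circ$] $\chi(X)\le\chi^*(X)\le\sum_i\chi(X_i)$. In particular
$\chi(X)=\chi^*(X)$ if $n=1$ or if the $X_i$ are free. Moreover,
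$$
\chi^*(X+\sqrt s\,S)=\chi^*(X)+\frac12\int_0^s\Phi^*(X+\sqrt r\,S)\,dr
$$
when $\chi^*(X)>-\infty$.
\end{itemize}

\subsection{Innovation process}
Let $X$ be a tuple in $M$ with $\|X\|_\infty\le R$, let $B\subset M$, and let
$(S_t)_{t\ge0}$ be a free Brownian motion free from $M$. Define
\begin{gather*}
Z_t:=tX+S_t,\qquad \cF_t:=W^*(B,Z_s:s\le t),\qquad a_t:=E_{\cF_t}(X),\\
\xi_t:=Z_t-ta_t=E_{\cF_t}(S_t),\qquad W_t:=Z_t-\int_0^ta_s\,ds .
\end{gather*}
Integrals are taken in $L^2$. Note that $\|a_t\|_\infty\le R$ and
$\|\xi_t\|_\infty\le2\sqrt t$.

The algebra $\cF_t$ is generated by $W^*(B,Z_t)$ and the bridge
$Z_s-\frac stZ_t=S_s-\frac stS_t$, $s\le t$. This bridge is free from
$W^*(M,S_t)$. By \eqref{F-1.1}, $E_{\cF_t}=E_{W^*(B,Z_t)}$ on
$L^2(W^*(M,S_t))$. Hence $3^\circ$ shows that $\xi_t$ is the conjugate system of
$Z_t/t=X+S_t/t$ relative to $B$. It also shows that
\begin{equation}\label{F-1.3}
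\xi_t=E_{\cF_t}(\xi)\quad\text{if $X$ has a conjugate system $\xi$ relative to $B$.}
\end{equation}

The next lemma is a case of the free L\'evy theorem of \cite{BCG}; compare
\cite{D2}. We include a direct proof.

\begin{lemma}\label{L-1.1}
For $s<t$, the tuple $W_t-W_s$ is a semicircular system of variance $t-s$ that
is free from $\cF_s$. Thus $(W_t)$ is a free Brownian motion for the filtration
$(\cF_t)$.
\end{lemma}

\begin{proof}
Take a free Brownian motion $S'$ free from everything above. Let $p$ be a word
in $n$ indeterminates and elements of $\cF_s$, and put
$$
f(r):=\ffi\bigl(p(W_r-W_s+S'_t-S'_r)\bigr),\qquad s\le r\le t .
$$
It suffices to show that $f$ is constant.

Write $\Delta$ for increments over $[r,r+\delta]$. The tuple
$Y:=W_r-W_s+S'_t-S'_{r+\delta}$ lies in
$\cG:=\cF_r\vee W^*(S'_t-S'_{r+\delta})$, and
$$
f(r+\delta)=\ffi(p(Y+\Delta W)),\qquad f(r)=\ffi(p(Y+\Delta S')).
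$$
Both $\Delta S$ and $\Delta S'$ are semicircular systems of variance $\delta$
free from $\cG$. Since $\Delta W=\Delta S+\int_r^{r+\delta}(X-a_v)\,dv$, we have
$\|\Delta W-\Delta S\|_\infty\le2R\delta$, and
$E_\cG(\Delta W)=E_{\cF_r}(\Delta W)=0$ by \eqref{F-1.1}.

Now expand both expressions in powers of the increment. The linear terms
vanish. For $c,c'\in\cG$, both $\ffi(c\,\Delta W_i\,c'\Delta W_j)$ and
$\ffi(c\,\Delta S'_i\,c'\Delta S'_j)$ equal
$\delta\,1_{i=j}\,\ffi(c)\ffi(c')+O(\delta^{3/2})$. The higher terms are
$O(\delta^{3/2})$. Therefore $f(r+\delta)-f(r)=O(\delta^{3/2})$ uniformly in
$r$, and $f$ is constant.
\end{proof}

We now change time by $r=t/(1+t)\in[0,1)$. Put $\cF^r:=\cF_t$ and
$$
\beta_r:=\frac{W_t}{1+t}+\int_0^t\frac{W_s}{(1+s)^2}\,ds
=\int_0^t\frac{dW_s}{1+s},\qquad u_r:=a_t-\xi_t .
$$
By Lemma \ref{L-1.1}, $\beta$ is a free Brownian motion for $(\cF^r)$, and it
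extends in norm to $r=1$. In particular, $\beta_1$ is a standard semicircular
system free from $B$. Also $u_r\in\cF^r$ and
\begin{equation}\label{F-1.4}
\|u_r\|_\infty\le\kappa(r):=R+2\sqrt{r/(1-r)},\qquad\int_0^1\kappa(r)\,dr<\infty .
\end{equation}

\begin{prop}\label{P-1.2}
We have $X=\beta_1+\int_0^1u_r\,dr$. If $X$ has a conjugate system $\xi$
relative to $B$, then $u_r=E_{\cF^r}(X-\xi)$. If $B=\bC$, then
\begin{equation}\label{F-1.5}
\chi^*(X)=\frac n2\log2\pi+\frac12\|X\|_2^2-\frac12\int_0^1\|u_r\|_2^2\,dr .
\end{equation}
\end{prop}

\begin{proof}
The function $t\mapsto Z_t/(1+t)-\beta_{t/(1+t)}$ vanishes at $0$, tends to
$X-\beta_1$ at infinity, and is absolutely continuous with derivative
$$
\frac{(1+t)a_t-Z_t}{(1+t)^2}=\frac{a_t-\xi_t}{(1+t)^2}.
$$
This gives the first assertion. The second follows from \eqref{F-1.3}.

For the third, let $m(t):=\|X-a_t\|_2^2$. Since $S_t-\xi_t=-t(X-a_t)$ and
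$\<a_t,Z_t\>=\<X,Z_t\>=t\|X\|_2^2$, we get
$$
\|\xi_t\|_2^2=nt-t^2m(t),\qquad\|a_t\|_2^2=\|X\|_2^2-m(t),\qquad
\<a_t,\xi_t\>=t\,m(t).
$$
Substituting $s=1/t$ in \eqref{F-1.2} gives
$$
2\chi^*(X)=n\log2\pi e+\int_0^\infty\Bigl(m(t)-\frac n{1+t}\Bigr)dt .
$$
On the other hand, $\|a_t-\xi_t\|_2^2=\|X\|_2^2+nt-(1+t)^2m(t)$, so that
$$
\int_0^1\|u_r\|_2^2\,dr=\|X\|_2^2-n-\int_0^\infty\Bigl(m(t)-\frac n{1+t}\Bigr)dt .
$$
These two formulas give \eqref{F-1.5}, also when both sides are $-\infty$.
\end{proof}

\section{Free TCI for $\chi^*$}

A \emph{potential} is a weakly* lower semi-continuous function $V:\TS\to\bR$.
We call it \emph{$\rho$-convex} if, in every tracial $W^*$-probability space,
$X\mapsto V(X)-\frac\rho2\|X\|_2^2$ is convex on the set of tuples with
$\|X\|_\infty\le R$.

For example, $V(\tau)=\tau\bigl(\sum_iQ_i(X_i)\bigr)$ is $\rho$-convex when all
$Q_i(x)-\frac\rho2x^2$ are convex, because the trace of a convex function is
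convex. One may add to it convex functions of linear combinations of the $X_i$.
At the price of decreasing $\rho$, one may also add a small multiple of any
self-adjoint polynomial.

\begin{thm}\label{T-2.1}
Let $V$ be a $\rho$-convex potential with $\rho>0$. Then $\chi-V$ and
$\chi^*-V$ have the same maximum $B_V$ on $\TS$, and both attain it at the same
unique point $\tau_V$. For every $\tau\in\TS$,
\begin{equation}\label{F-2.1}
W_2(\tau,\tau_V)^2\le\frac2\rho\bigl(-\chi^*(\tau)+V(\tau)+B_V\bigr).
\end{equation}
\end{thm}

For $V(\tau)=\tau\bigl(\sum_iQ_i(X_i)\bigr)$ as in \cite[Theorem 2.2]{HU},
property $2^\circ$ gives $\tau_V=\tau_\bQ$ and $B_V=B_\bQ$. Thus \eqref{F-2.1}
contains \eqref{F-0.1}. The constant $2/\rho$ is optimal: for
$V=\frac\rho2\|X\|_2^2$ and $R>2/\sqrt\rho$, equality holds for small scalar
translates of $\tau_V$. The theorem includes the equality
$\chi(\tau_V)=\chi^*(\tau_V)$, which was proved under regularity assumptions on
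$V$ in \cite{D3,J1}.

Convexity on matrices alone would not suffice. Indeed, for suitable $n$ and $R$
there is a distribution $\tau_1$ with $\chi^*(\tau_1)>-\infty$ that has no matrix
approximations (see \cite{JNVWY} and \cite[\S1.1]{J3}). Subtract from
$\frac12\|X\|_2^2$ a continuous function that vanishes on all matrix
distributions and is large at $\tau_1$. The maximum of $\chi-V$ is unchanged,
but the right-hand side of \eqref{F-2.1} becomes negative at $\tau_1$.

The same proof yields a logarithmic Sobolev inequality.

\begin{cor}\label{C-2.2}
Let $h$ be a self-adjoint polynomial with cyclic gradient $\mathcal Dh$, and
assume that $V(\tau)=\tau(h)$ is $\rho$-convex with $\rho>0$. If
$\|X\|_\infty\le R$ and $X$ has a conjugate system $\xi$, then
$$
-\chi^*(X)+V(X)+B_V\le\frac1{2\rho}\|\xi-\mathcal Dh(X)\|_2^2 .
$$
In particular, any solution in $\TS$ of the Schwinger--Dyson equation
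$\xi=\mathcal Dh(X)$ equals $\tau_V$.
\end{cor}

The proofs use a control problem. Let $(\beta_r)_{0\le r\le1}$ be a free
Brownian motion, $\cN_r:=W^*(\beta_s:s\le r)$ and $\cN:=\cN_1$. Let $\cU$ be the
set of $v\in L^2([0,1];L^2(\cN)^n)$ such that, for almost every $r$, $v_r$ is a
tuple in $\cN_r$ with $\|v_r\|_\infty\le\kappa(r)$. For $v\in\cU$ put
$$
Y(v):=\beta_1+\int_0^1v_r\,dr,\qquad
J(v):=\frac n2\log2\pi+\frac12\|Y(v)\|_2^2-\frac12\int_0^1\|v_r\|_2^2\,dr .
$$
We need three lemmas. The first is a form of the large deviation lower bound of
\cite{BCG}.

\begin{lemma}\label{L-2.3}
$J(v)\le\chi(Y(v))$ for every $v\in\cU$.
\end{lemma}

\begin{proof}
Let $0=r_0<\dots<r_m=1$, $\delta_k:=r_k-r_{k-1}$ and
$G_k:=\delta_k^{-1/2}(\beta_{r_k}-\beta_{r_{k-1}})$. Suppose first that $v$
equals a tuple $p_k$ of polynomials in $G_1,\dots,G_{k-1}$ on $[r_{k-1},r_k)$.
Put $\widetilde G_k:=G_k+\sqrt{\delta_k}\,p_k$. By $2^\circ$ and the
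orthogonality of $G_k$ and $p_k$,
$$
\chi(\widetilde G_1,\dots,\widetilde G_m)=\frac{mn}2\log2\pi e,\qquad
\sum_k\|\widetilde G_k\|_2^2=mn+\int_0^1\|v_r\|_2^2\,dr .
$$
Since $Y(v)=\sum_k\sqrt{\delta_k}\,\widetilde G_k$ and $\sum_k\delta_k=1$, an
orthogonal transformation carries $(\widetilde G_k)_k$ to $Y(v)$ together with
$(m-1)n$ further variables. Applying $2^\circ$ again, we obtain
$$
\frac{mn}2\log2\pi e\le\chi(Y(v))+\frac{(m-1)n}2\log2\pi
+\frac12\Bigl(mn+\int_0^1\|v_r\|_2^2\,dr-\|Y(v)\|_2^2\Bigr).
$$
This is the desired inequality.

For a general $v$, replace $v$ on $[k/l,(k+1)/l)$ by its average over
$[(k-1)/l,k/l)$, and by $0$ on $[0,1/l)$. These step functions converge to $v$
in $L^2$ as $l\to\infty$. By Kaplansky's density theorem, each of their values
can be approximated in $L^2$ by self-adjoint polynomials in the $\beta_s$,
$s\le k/l$, of no larger norm. After refining the partitions we obtain controls
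$v^{(l)}$ of the above form with $v^{(l)}\to v$ in $L^2$ and
$\|Y(v^{(l)})\|_\infty\le2+\int_0^1\kappa$. Then $J(v^{(l)})\to J(v)$ and
$Y(v^{(l)})\to Y(v)$ in distribution. The upper semi-continuity of $\chi$
finishes the proof.
\end{proof}

\begin{lemma}\label{L-2.4}
Let $\|X\|_\infty\le R$ and $\chi^*(X)>-\infty$. Take $\beta$ and $u$ as in
Proposition \ref{P-1.2} with $B=\bC$, and put $\bar u_r:=E_\cN(u_r)$. Then
$\bar u\in\cU$, $Y(\bar u)=E_\cN(X)$ and
$$
\chi^*(X)\le J(\bar u)\le\chi(E_\cN(X)).
$$
\end{lemma}

\begin{proof}
The algebra $\cN$ is generated by $\cN_r\subset\cF^r$ and the increments of
$\beta$ after time $r$, which are free from $\cF^r$. So
$\bar u_r=E_{\cN_r}(u_r)$ by \eqref{F-1.1}. Together with \eqref{F-1.4} and
\eqref{F-1.5}, this shows that $\bar u\in\cU$. Clearly $Y(\bar u)=E_\cN(X)$. By
\eqref{F-1.5} and Pythagoras' theorem,
$$
\chi^*(X)=J(\bar u)+\frac12\biggl\|\int_0^1(u_r-\bar u_r)\,dr\biggr\|_2^2
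-\frac12\int_0^1\|u_r-\bar u_r\|_2^2\,dr\le J(\bar u).
$$
The last inequality of the lemma is Lemma \ref{L-2.3}.
\end{proof}

The third lemma says that convexity implies $E$-convexity in the sense of
\cite{GJNS}.

\begin{lemma}\label{L-2.5}
If $V$ is a $\rho$-convex potential, $\|X\|_\infty\le R$ and $P\subset M$, then
$$
V(X)\ge V(E_P(X))+\frac\rho2\|X-E_P(X)\|_2^2 .
$$
\end{lemma}

\begin{proof}
Let $X^{(1)},X^{(2)},\dots$ be the copies of $X$ in the free product of
infinitely many copies of $M$ with amalgamation over $P$. The differences
$X^{(j)}-E_P(X)$ are orthogonal, so $\frac1k\sum_{j\le k}X^{(j)}\to E_P(X)$ in
$L^2$, with norms at most $R$. Convexity and lower semi-continuity of
$V_0:=V-\frac\rho2\|\cdot\|_2^2$ give $V_0(E_P(X))\le V_0(X)$, which is the
assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-2.1}]
The set $\cU_R:=\{v\in\cU:\|Y(v)\|_\infty\le R\}$ is closed and convex in $L^2$.
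It is non-empty by Lemma \ref{L-2.4}, applied to a small semicircular system.
On $\cU_R$ the function $\Psi(v):=J(v)-V(Y(v))$ is upper semi-continuous and
bounded above. For $v,v'\in\cU_R$ and $0\le\lambda\le1$, the $\rho$-convexity of
$V$ gives
\begin{equation}\label{F-2.2}
\Psi((1-\lambda)v+\lambda v')\ge(1-\lambda)\Psi(v)+\lambda\Psi(v')
+\frac{\lambda(1-\lambda)}2\,q(v-v'),
\end{equation}
where
$$
q(w):=\int_0^1\|w_r\|_2^2\,dr-(1-\rho)\biggl\|\int_0^1w_r\,dr\biggr\|_2^2 .
$$
We have $q(w)\ge\min(1,\rho)\int_0^1\|w_r\|_2^2\,dr$. Hence every maximizing
sequence is Cauchy, and $\Psi$ has a maximizer $v^*$. Put $Y:=Y(v^*)$,
$\tau_V:=\tau_Y$ and $B_V:=\Psi(v^*)$. We also have
$q(w)\ge\rho\|\int_0^1w_r\,dr\|_2^2$. Taking $v'=v^*$ and letting
$\lambda\to1$ in \eqref{F-2.2}, we get
\begin{equation}\label{F-2.3}
\Psi(v)\le B_V-\frac\rho2\|Y(v)-Y\|_2^2,\qquad v\in\cU_R .
\end{equation}

Now let $\|X\|_\infty\le R$ and $\chi^*(X)>-\infty$. Identify $\beta$ with the
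Brownian motion of Proposition \ref{P-1.2}, so that $X$ and $Y$ lie in the same
algebra, and put $\bar X:=E_\cN(X)$. Lemmas \ref{L-2.4} and \ref{L-2.5} and
\eqref{F-2.3} give
\begin{align*}
\chi^*(X)-V(X)&\le\Psi(\bar u)-\frac\rho2\|X-\bar X\|_2^2\\
&\le B_V-\frac\rho2\bigl(\|\bar X-Y\|_2^2+\|X-\bar X\|_2^2\bigr)
=B_V-\frac\rho2\|X-Y\|_2^2 .
\end{align*}
The last equality holds because $\bar X-Y\in\cN$. This proves \eqref{F-2.1}.

Finally, Lemma \ref{L-2.3}, $4^\circ$ and \eqref{F-2.1} give
$$
B_V\le\chi(\tau_V)-V(\tau_V)\le\chi^*(\tau_V)-V(\tau_V)\le B_V .
$$
So $\tau_V$ maximizes both functionals. It is the only maximizer by
\eqref{F-2.1}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C-2.2}]
Keep the above notation. We have $u_r=E_{\cF^r}(X-\xi)$, so $\chi^*(X)$ is finite
by \eqref{F-1.5}. Put $w:=v^*-u$. Then $w_r\in\cF^r$ and
$\int_0^1w_r\,dr=Y-X$, whence $\int_0^1\<u_r,w_r\>\,dr=\<X-\xi,Y-X\>$. By
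\eqref{F-1.5},
$$
J(v^*)-\chi^*(X)=\<\xi,Y-X\>+\frac12\|Y-X\|_2^2-\frac12\int_0^1\|w_r\|_2^2\,dr
\le\<\xi,Y-X\>.
$$
Moreover,
$$
J(v^*)=B_V+V(Y)\ge B_V+V(X)+\<\mathcal Dh(X),Y-X\>+\frac\rho2\|Y-X\|_2^2 .
$$
Therefore
$$
-\chi^*(X)+V(X)+B_V\le\<\xi-\mathcal Dh(X),Y-X\>-\frac\rho2\|Y-X\|_2^2
\le\frac1{2\rho}\|\xi-\mathcal Dh(X)\|_2^2 .
$$
The last assertion follows from \eqref{F-2.1}.
\end{proof}

\section{The non-convex case}

Let $Q_1,\dots,Q_n$ be continuous real functions on $\bR$ with
$Q_i(x)/\log|x|\to\infty$ as $|x|\to\infty$. The functional
$\Sigma(\mu)-\mu(Q_i)$ has a unique maximizer $\nu_i$, the equilibrium measure.
It is compactly supported and has no atoms \cite[I.1.3]{ST}. Let $[-R_0,R_0]$
contain all the supports, and let $R\ge R_0$. Denote by $\tau_\bQ$ the free
product of the $\nu_i$, and put
\begin{gather*}
H_i(\mu):=-\Sigma(\mu)+\mu(Q_i)+\Sigma(\nu_i)-\nu_i(Q_i)\ge0,\\
B_\bQ:=\sum_{i=1}^n\bigl(\chi(\nu_i)-\nu_i(Q_i)\bigr),\qquad
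H(\tau):=-\chi^*(\tau)+\tau\Biggl(\sum_{i=1}^nQ_i(X_i)\Biggr)+B_\bQ .
\end{gather*}
Let $C_\bQ\le\infty$ be the best constant in the inequality
$$
W_2(\tau,\tau_\bQ)^2\le C_\bQ\,H(\tau),\qquad\tau\in\TS .
$$
Likewise, let $C_i\le\infty$ be the best constant in
$W_2(\mu,\nu_i)^2\le C_iH_i(\mu)$ for probability measures $\mu$ on $[-R,R]$.

\begin{thm}\label{T-3.1}
Assume that, for some $L\ge0$, all $Q_i(x)+\frac L2x^2$ are convex on a
neighborhood of $[-R,R]$. {\rm(}Such an $L$ exists whenever the $Q_i$ are
$C^2$.{\rm)} Then
$$
\max_iC_i\le C_\bQ\le10^6\Bigl(\max_iC_i+R_0^2+LR_0^4\Bigr).
$$
In particular, $\tau_\bQ$ satisfies a TCI for $\chi^*$ if and only if every
$\nu_i$ satisfies the one-variable free TCI.
\end{thm}

The weaker statement for $\chi$, with a constant depending on $R$, can be read
off from the orbital TCI of \cite{HMU}. That argument relies on matrix
microstates and does not apply to $\chi^*$.

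For real analytic potentials the condition can be made explicit. Let $Q$ be real
analytic, with equilibrium measure $\nu$. For a suitable constant $\ell$, the
function
$$
\Qe(x):=Q(x)-2\int\log|x-y|\,d\nu(y)-\ell
$$
is non-negative and vanishes on the support of $\nu$. By \cite{DKM}, this
support is a finite union of intervals. When it is one interval $[a,b]$, there
is a real analytic function $g$ such that $\nu$ has the density
$p(x)=g(x)\sqrt{(x-a)(b-x)}$, and
$|(\Qe)'(x)|=2\pi|g(x)|\sqrt{(x-a)(x-b)}$ outside $[a,b]$. We call $Q$
\emph{regular one-cut} on $[-R,R]$ if the support is one interval, $g>0$ on
$[a,b]$, and $\Qe>0$ on $[-R,R]\setminus[a,b]$.

\begin{cor}\label{C-3.2}
If the $Q_i$ are real analytic, then $C_\bQ<\infty$ if and only if every $Q_i$
is regular one-cut on $[-R,R]$.
\end{cor}

For $Q(x)=x^4/4+cx^2/2$ the support consists of two intervals when $c<-2$. When
$c\ge-2$, we have $2\pi g(x)=x^2+\frac13\bigl(2c+\sqrt{c^2+12}\bigr)$. So the
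TCI holds exactly for $c>-2$. Earlier one-variable inequalities for non-convex
potentials are in \cite{LP,MM}; the one in \cite{MM} concerns the distance $W_1$
and needs no one-cut condition.

To prove Theorem \ref{T-3.1} we add a little semicircular noise, make the noisy
tuple free by conjugation, and remove the noise again. The first lemma provides
the conjugation. The commutators appearing in it are the liberation gradients of
\cite{V6}.

\begin{lemma}\label{L-3.3}
Let $X$ be a tuple with a bounded conjugate system $\xi$, and write
$K_i:=\im\,[\xi_i,X_i]=K_i'+K_i''$ for tuples $K',K''$. Then there are unitaries
$U_1,\dots,U_n$ in an extension of $M$ such that the $U_iX_iU_i^*$ are free and
$$
\sum_{i=1}^n\|U_i-1\|_2^2\le16\|K'\|_2^2+64\|K''\|_1 .
$$
\end{lemma}

\begin{proof}
Let $S$ be a standard semicircular system free from $M$. Choose $\theta\in(0,2)$
with $\ffi(e^{\im\theta S_i})=0$. This is possible because the trace equals
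$J_1(2\theta)/\theta$, and the Bessel function $J_1$ has a zero at $3.83\ldots$.
Put
$$
V_{i,s}:=e^{\im s\theta S_i},\qquad X'_i:=V_{i,1}X_iV_{i,-1},\qquad B:=W^*(X').
$$
We claim that $S$ has the following conjugate system relative to $B$:
\begin{equation}\label{F-3.1}
\eta_i:=S_i+\theta\int_0^1V_{i,s}K_iV_{i,-s}\,ds .
\end{equation}

These elements lie in $W^*(X,S)=W^*(B,S)$. By density, it suffices to test the
defining relation on a word $w$ in the letters $S_j$ and $X'_j$. Fix $i$, write
$V_s$ for $V_{i,s}$, and put
$$
c(s):=\sum_{w=aX_i'b}\bigl(\ffi(aV_s)\ffi(V_{-s}X_i'b)
-\ffi(aX_i'V_s)\ffi(V_{-s}b)\bigr).
$$
By $3^\circ$, $S$ is its own conjugate system relative to $W^*(X)$. The free
difference quotients of $V_1$ and $V_{-1}$ are
$\im\theta\int_0^1V_s\otimes V_{1-s}\,ds$ and
$-\im\theta\int_0^1V_{s-1}\otimes V_{-s}\,ds$, as the exponential series shows.
Hence
\begin{equation}\label{F-3.2}
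\ffi(S_iw)=\sum_{w=aS_ib}\ffi(a)\ffi(b)+\im\theta\int_0^1c(s)\,ds .
\end{equation}
Next, $\xi$ is the conjugate system of $X$ relative to $W^*(S)$. Apply this to
$X_iy-yX_i$ with $y:=V_{-s}wV_s$. The contributions of the two outer letters
$X_i$ cancel, and we are left with
\begin{align*}
\ffi([\xi_i,X_i]y)&=\sum_{w=aX_i'b}\bigl(\ffi(X_iV_{-s}aV_1)\ffi(V_{-1}bV_s)
-\ffi(V_{-s}aV_1)\ffi(V_{-1}bV_sX_i)\bigr)\\
&=-c(1-s).
\end{align*}
Thus $\ffi(V_sK_iV_{-s}w)=-\im\,c(1-s)$. Together with \eqref{F-3.2}, this proves
the claim.

Apply Proposition \ref{P-1.2} to $S$ and $B$. We obtain a standard semicircular
system $\widehat S$, free from $B$, such that
$$
S_i-\widehat S_i=-\theta\int_0^1\!\!\int_0^1
E_{\cF^r}\bigl(V_{i,s}K_iV_{i,-s}\bigr)\,ds\,dr .
$$
As a linear function of $K_i$, the right-hand side has norm at most $\theta$ on
both $L^2$ and $L^1$. Pair it with $S_i-\widehat S_i$, whose operator norm is at
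most $4$. For $d:=\|S-\widehat S\|_2$ this gives
$d^2\le\theta d\|K'\|_2+4\theta\|K''\|_1$, and therefore
$$
d^2\le\theta^2\|K'\|_2^2+8\theta\|K''\|_1 .
$$

Put $\widehat V_i:=e^{\im\theta\widehat S_i}$ and $U_i:=\widehat V_i^*V_{i,1}$.
Then $\|U_i-1\|_2\le\theta\|S_i-\widehat S_i\|_2$, which gives the stated bound
because $\theta<2$. Finally, $U_iX_iU_i^*=\widehat V_i^*X_i'\widehat V_i$. The
unitaries $\widehat V_i$ and $\widehat V_i\widehat V_j^*$, $i\ne j$, have trace
zero, and $W^*(\widehat S)$ is free from $B$. So an alternating product of
centered elements of the algebras $\widehat V_i^*B\widehat V_i$ is an
alternating product of centered elements of $B$ and $W^*(\widehat S)$. Its trace
is zero, and these algebras are therefore free.
\end{proof}

The second lemma removes the noise.

\begin{lemma}\label{L-3.4}
Let $X,Y$ be tuples such that $\chi^*(X)>-\infty$ and $Y$ has a conjugate system
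$\zeta$. Let $t_0>0$. Let $X^0,Y^0$ be tuples in a common space $A$, distributed
as $X+t_0^{-1/2}S$ and $Y+t_0^{-1/2}S$, where $S$ is a standard semicircular
system free from $X$, respectively $Y$. Let $\zeta^0$ be the conjugate system of
$Y^0$, and put
$$
G:=\chi^*(Y^0)-\chi^*(X^0)+\<\zeta^0,X^0-Y^0\>.
$$
Then $X$ and $Y$ can be realized in an extension of $A$ so that
$$
\chi^*(Y)-\chi^*(X)+\<\zeta,X-Y\>\ge G+\frac{t_0}2\|(X-Y)-(X^0-Y^0)\|_2^2 .
$$
\end{lemma}

\begin{proof}
Construct $Z_t,\cF_t,a_t,\xi_t,W_t$ for $X$ as in \S1.4 with $B=\bC$, in the
algebra $P$ generated by $X$ and the Brownian motion. Identify $Z_{t_0}/t_0$ with
$X^0$, and form $\widetilde P:=P*_CA$ over $C:=W^*(X^0)$. For $t\ge t_0$ put
$$
\cG_t:=\cF_t\vee A,\qquad D_t:=W^*(W_r-W_t:r\ge t).
$$
By \eqref{F-1.1}, $E_{\cG_t}=E_{\cF_t}$ on $L^2(P)$. By Lemma \ref{L-1.1} and the
associativity $(D_t*\cF_t)*_CA=D_t*(\cF_t*_CA)$, the algebra $D_t$ is free from
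$\cG_t$. Put
$$
N:=A\vee D_{t_0}=A*D_{t_0},\qquad N_t:=A\vee W^*(W_r-W_{t_0}:t_0\le r\le t).
$$
Then $E_N(\cG_t)\subset N_t$, again by \eqref{F-1.1}.

Do the same for $Y$. We obtain $Z'_t,a'_t,\zeta_t,W'_t,\cG'_t,\widetilde P'$ and
$N'$, with $Z'_{t_0}/t_0=Y^0$ and $\zeta_{t_0}=\zeta^0$. There is a
trace-preserving isomorphism $N\cong N'$ that fixes $A$ and sends $W_t-W_{t_0}$
to $W'_t-W'_{t_0}$. We work in $\widetilde P*_N\widetilde P'$.

By \eqref{F-1.3}, $\zeta-\zeta_t$ is orthogonal to $\cG'_t$. It is also
orthogonal to $\cG_t$, because for a tuple $x$ in $\cG_t$ we have
$\<x,\zeta-\zeta_t\>=\<E_N(x),\zeta-\zeta_t\>$ and $E_N(x)\in N_t\subset\cG'_t$.

The two innovation processes have the same increments after $t_0$. Hence
$Z_t-Z'_t$ is absolutely continuous there, with derivative $a_t-a'_t$, and
$(Z_t-Z_t')/t$ has derivative $(\zeta_t-\xi_t)/t^2$. Thus
\begin{equation}\label{F-3.3}
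(X-Y)-(X^0-Y^0)=\int_{t_0}^\infty(\zeta_t-\xi_t)\,\frac{dt}{t^2}.
\end{equation}
Pairing with $\zeta$ and using the orthogonality just proved, we get
$$
\<\zeta,X-Y\>=\<\zeta^0,X^0-Y^0\>
+\int_{t_0}^\infty\<\zeta_t,\zeta_t-\xi_t\>\,\frac{dt}{t^2}.
$$
By $4^\circ$,
$$
\chi^*(Y)-\chi^*(X)=\chi^*(Y^0)-\chi^*(X^0)
+\frac12\int_{t_0}^\infty\bigl(\|\xi_t\|_2^2-\|\zeta_t\|_2^2\bigr)\frac{dt}{t^2}.
$$
All the integrals are finite, since $\chi^*(X)>-\infty$ and
$\|\zeta_t\|_2\le\|\zeta\|_2$. Adding the two formulas yields
$$
\chi^*(Y)-\chi^*(X)+\<\zeta,X-Y\>
=G+\frac12\int_{t_0}^\infty\|\xi_t-\zeta_t\|_2^2\,\frac{dt}{t^2}.
$$
It remains to apply the Cauchy--Schwarz inequality to \eqref{F-3.3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-3.1}]
For the lower bound, take for $\tau$ the free product of a measure $\mu$ in the
$i$th place and of the $\nu_j$ elsewhere. Then $H(\tau)=H_i(\mu)$ and
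$W_2(\tau,\tau_\bQ)\ge W_2(\mu,\nu_i)$.

For the upper bound, let $\bar C:=\max_iC_i<\infty$. Let $X$ have distribution
$\tau$ with $H:=H(\tau)<\infty$, and let $\mu_i$ be the distribution of $X_i$.
Put
$$
I:=\sum_i\chi(X_i)-\chi^*(X),\qquad w^2:=\sum_iW_2(\mu_i,\nu_i)^2 .
$$
Then $H=I+\sum_iH_i(\mu_i)$ with all terms non-negative. So $I\le H$ and
$w^2\le\bar CH$.

\smallskip
\emph{Step 1: choice of the noise level.}
Let $\xi_t$ be the conjugate system of $X+t^{-1/2}S$. The expectation of its
$i$th entry onto $W^*(X_i+t^{-1/2}S_i)$ is the conjugate variable of that single
variable. Let $e_t$ be the tuple obtained by subtracting these expectations from
$\xi_t$. Applying \eqref{F-1.2} to $X$ and to each $X_i$, we get
$$
I=\frac12\int_0^\infty\|e_t\|_2^2\,\frac{dt}{t^2}.
$$
Put $T:=4\max(L,R_0^{-2})$. There is a $t\in[T,2T]$ such that $e:=e_t$ satisfies
$\|e\|_2^2\le4TH$. Fix this $t$ and put $X^0:=X+t^{-1/2}S$.

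\smallskip
\emph{Step 2: a free tuple close to $X^0$.}
Let $\mu_i^0$ and $\nu_i^0$ be the free convolutions of $\mu_i$ and $\nu_i$ with
the semicircular law of variance $1/t$. They have finite entropy, hence no
atoms. Let $\widetilde Y_i$ be the non-decreasing function of $X_i^0$ that has
distribution $\nu_i^0$. Then also $X_i^0=f_i(\widetilde Y_i)$ for a bounded
non-decreasing $f_i$. The monotone coupling is optimal on $\bR$. Adding the same
free semicircular to both members of a coupling does not change their
difference. So $1^\circ$ gives
$$
\|X^0-\widetilde Y\|_2^2=\sum_iW_2(\mu^0_i,\nu^0_i)^2\le w^2 .
$$
Moreover, $\|\widetilde Y\|_\infty\le R_0+2t^{-1/2}\le2R_0$.

The $i$th entry of $\xi_t-e$ commutes with $X_i^0$. We may therefore apply Lemma
\ref{L-3.3} to $X^0$ with
$$
K_i':=\im\,[e_i,\widetilde Y_i],\qquad K_i'':=\im\,[e_i,X_i^0-\widetilde Y_i].
$$
Here $\|K'\|_2\le4R_0\|e\|_2$ and $\|K''\|_1\le2\|e\|_2w$. For
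$\delta^2:=\sum_i\|U_i-1\|_2^2$ we obtain
$\delta^2\le256R_0^2\|e\|_2^2+128\|e\|_2w$, and hence
\begin{equation}\label{F-3.4}
R_0^2\delta^2\le320R_0^4\|e\|_2^2+64w^2\le5120(R_0^2+LR_0^4)H+64w^2 .
\end{equation}
The variables $Y_i^0:=U_i\widetilde Y_iU_i^*$ are free with distributions
$\nu_i^0$. So $Y^0$ is distributed as $Y+t^{-1/2}S$, where $\tau_Y=\tau_\bQ$.
Also
\begin{equation}\label{F-3.5}
\|X^0-Y^0\|_2\le w+4R_0\delta .
\end{equation}

\smallskip
\emph{Step 3: the quantity $G$ of Lemma \ref{L-3.4} is bounded below to second
order.}
Let $\widetilde\zeta_i\in W^*(\widetilde Y_i)$ be the conjugate variable of the
single variable $\widetilde Y_i$. By $3^\circ$ we have
$\|\widetilde\zeta_i\|\le2\sqrt t$, and the conjugate system of $Y^0$ is
$\zeta_i^0=U_i\widetilde\zeta_iU_i^*$. Since $\log x\le x-1$,
$$
\Sigma(\mu_i^0)-\Sigma(\nu_i^0)
\le\iint\frac{f_i(y)-f_i(y')}{y-y'}\,d\nu_i^0(y)\,d\nu_i^0(y')-1
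\le\ffi\bigl(\widetilde\zeta_i(X_i^0-\widetilde Y_i)\bigr).
$$
For smooth $f_i$ the second inequality is an equality, by the definition of
$\widetilde\zeta_i$. In general it follows by mollifying $f_i$ and using Fatou's
lemma. By $4^\circ$, we conclude that
$\chi^*(X^0)\le\chi^*(Y^0)+\<\widetilde\zeta,X^0-\widetilde Y\>$. As
$\<\zeta^0,Y^0\>=\<\widetilde\zeta,\widetilde Y\>$, this gives
$$
G\ge\<\zeta^0-\widetilde\zeta,X^0\>
=\<\zeta^0-\widetilde\zeta,X^0-\widetilde Y\>
+\<\zeta^0-\widetilde\zeta,\widetilde Y\>.
$$
The first term on the right is at least $-4\sqrt t\,\delta w$. For the second,
let $x,y$ be commuting self-adjoint elements, $U$ a unitary and $D:=U-1$. From
$D+D^*=-D^*D$ we get
$$
\ffi(UxU^*y)-\ffi(xy)=\ffi(DxD^*y)-\ffi(D^*Dxy),
$$
and the absolute value of this is at most $2\|x\|\,\|y\|\,\|D\|_2^2$. Therefore
\begin{equation}\label{F-3.6}
-G\le4\sqrt t\,(\delta w+2R_0\delta^2).
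\end{equation}

\smallskip
\emph{Step 4: conclusion.}
Near $[-R,R]$, the function $Q_i$ is Lipschitz and is differentiable outside a
countable set. For a real polynomial $p$, differentiate
$\Sigma(\mu)-\mu(Q_i)$ at $\eps=0$ along the images of $\nu_i$ under
$x\mapsto x+\eps p(x)$. The derivative vanishes, which says that $Q_i'(Y_i)$ is
the conjugate variable of $Y_i$. By freeness, $\zeta:=(Q_i'(Y_i))_i$ is the
conjugate system of $Y$.

Realize $X$ and $Y$ as in Lemma \ref{L-3.4} with $t_0=t$, and put
$d:=\|X-Y\|_2$. Let $\pi_i$ be the joint spectral measure, at the vector
$1\in L^2$, of left multiplication by $X_i$ and right multiplication by $Y_i$.
Integrating
$$
Q_i(x)-Q_i(y)\ge Q_i'(y)(x-y)-\frac L2(x-y)^2
$$
against $\pi_i$ and summing over $i$, we get
$$
\sum_i\ffi\bigl(Q_i(X_i)-Q_i(Y_i)\bigr)\ge\<\zeta,X-Y\>-\frac L2d^2 .
$$
Since $B_\bQ=\chi^*(Y)-\sum_i\ffi(Q_i(Y_i))$, Lemma \ref{L-3.4} now gives
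$$
\frac t2\|(X-Y)-(X^0-Y^0)\|_2^2\le H-G+\frac L2d^2 .
$$
It follows that $d^2\le2\|X^0-Y^0\|_2^2+\frac4t(H-G)+\frac{2L}td^2$. Because
$t\ge4L$, the last term can be absorbed. Using $t\ge4R_0^{-2}$, \eqref{F-3.5} and
\eqref{F-3.6}, we obtain
\begin{align*}
d^2&\le4\|X^0-Y^0\|_2^2+\frac8t(H-G)\\
&\le(8w^2+128R_0^2\delta^2)+2R_0^2H+(8w^2+40R_0^2\delta^2).
\end{align*}
By \eqref{F-3.4} and $w^2\le\bar CH$, this is at most
$10^6(\bar C+R_0^2+LR_0^4)H$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C-3.2}]
By Theorem \ref{T-3.1} we may assume that $n=1$, and we drop the index. Let
$\mu$ be a probability measure on $[-R,R]$ with $\Sigma(\mu)>-\infty$, and put
$F(x):=(\mu-\nu)((-\infty,x])$. Expanding the quadratic form $\Sigma$ around
$\nu$ and using the Fourier representation of logarithmic energy, we have
\begin{equation}\label{F-3.7}
H(\mu)=-\Sigma(\mu-\nu)+\mu(\Qe),\qquad
-\Sigma(\mu-\nu)=\frac12\int_\bR|k|\,|\widehat F(k)|^2\,dk .
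\end{equation}

Suppose that $Q$ is regular one-cut. Near $a$ and $b$, the function $\Qe$ is
comparable to $\operatorname{dist}(x,[a,b])^{3/2}$. So
$\operatorname{dist}(x,[a,b])^2\le c_1\Qe(x)$ on $[-R,R]$ for some $c_1$. If
$\mu'$ is the image of $\mu$ under the nearest point map onto $[a,b]$, then
$W_2(\mu,\mu')^2\le c_1\mu(\Qe)$. The distribution function of $\mu'-\nu$ equals
$F$ on $(a,b)$. The inequality
$W_2(\mu',\nu)\le2\|\mu'-\nu\|_{\dot H^{-1}(\nu)}$ of \cite[Theorem 1]{P} and
H\"older's inequality give
$$
W_2(\mu',\nu)^2\le4\int_a^b\frac{F(x)^2}{p(x)}\,dx
\le4\|F\|_{L^6}^2\,\|1/p\|_{L^{3/2}[a,b]} .
$$
The last norm is finite because $g>0$. Since $F$ is supported in $[-R,R]$, the
Sobolev inequality gives $\|F\|_{L^6}^2\le c_2\int|k|\,|\widehat F(k)|^2\,dk$
with $c_2$ depending only on $R$. The TCI now follows from \eqref{F-3.7}.

Conversely, suppose that $Q$ is not regular one-cut. In each of the three
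possible cases we give measures $\mu$ for which $W_2(\mu,\nu)^2/H(\mu)$ is
unbounded.

(a) The support has a gap. Take $\mu=\nu+\eps(\nu^+-\nu^-)$, where $\nu^\pm$ are
the normalized restrictions of $\nu$ to the two sides of the gap. Then
$H(\mu)=O(\eps^2)$, while mass $\eps$ has to cross the gap.

(b) $\Qe(x_0)=0$ at a point $x_0\in[-R,R]$ outside the support. Then
$\Qe(x)=O((x-x_0)^2)$. Take $\mu=(1-\eps)\nu+\eps\lambda_\eps$, where
$\lambda_\eps$ is uniform on an interval of length $\eps$ in $[-R,R]$ containing
$x_0$. Then $H(\mu)=O(\eps^2\log(1/\eps))$, while $W_2(\mu,\nu)^2\ge c\eps$.

(c) The support is $[a,b]$ and $g(x_0)=0$ for some $x_0\in[a,b]$. Interior zeros
of $g$ have even order, so $p(x)\asymp|x-x_0|^\alpha$ near $x_0$ with
$\alpha\ge3/2$. Let $E\subset[a,b]$ be an interval of length $3\eps$ at distance
$\eps$ from $x_0$, so that $m:=\nu(E)\asymp\eps^{1+\alpha}$. Obtain $\mu$ from
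$\nu$ by spreading the mass of $E$ uniformly over the left third of $E$. A fixed
proportion of the mass $m$ has to move by at least $\eps/2$, so
$W_2(\mu,\nu)^2\ge cm\eps^2$. On the other hand, $\mu-\nu$ has total mass zero
and density $O(m/\eps)$ on $E$, so $H(\mu)=O(m^2)$ by scaling. Finally,
$m=o(\eps^2)$.
\end{proof}

\section{Free TCI for $\eta$}

For self-adjoint $h\in\cA_R^{(n)}$, Hiai \cite{H} defined the free pressure
$$
\pi_R(h):=\limsup_{N\to\infty}\biggl(\frac1{N^2}\log\int
e^{-N^2\tau_A(h)}\,d\Lambda_N^{\otimes n}(A)+\frac n2\log N\biggr).
$$
The integral is over tuples $A$ of self-adjoint $N\times N$ matrices with
$\|A\|_\infty\le R$, and $\Lambda_N$ is Lebesgue measure. Its Legendre transform
$\eta_R(\tau):=\inf_h(\tau(h)+\pi_R(h))$ satisfies $\eta_R\ge\chi$. In
\cite[Theorem 3.1]{HU}, the inequality \eqref{F-0.1} was proved with $\eta_R$ in
place of $\chi$ for equilibrium states $\tau$, and the authors asked whether it
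holds for all $\tau$. The answer is yes. The proof combines the standard upper
bound in Varadhan's lemma with the convexity of $W_2^2$.

\begin{thm}\label{T-4.1}
Let $h\in\cA_R^{(n)}$ be self-adjoint, $\tau_0\in\TS$, $C>0$ and $B\in\bR$. If
$$
W_2(\tau,\tau_0)^2\le C\bigl(-\chi(\tau)+\tau(h)+B\bigr)
$$
for every $\tau\in\TS$, then the same holds with $\eta_R$ in place of $\chi$. In
particular, Theorem \ref{T-2.1} for $V(\tau)=\tau(h)$ and Theorem \ref{T-3.1}
give TCI's for $\eta_R$ on all of $\TS$, with the same constants.
\end{thm}

\begin{proof}
By $1^\circ$, the function $f(\tau):=\tau(h)+B-C^{-1}W_2(\tau,\tau_0)^2$ is
concave and weakly* upper semi-continuous. By the Hahn--Banach theorem, it is
the infimum of the functions $\tau\mapsto\tau(k)$ that majorize it, where
$k\in\cA_R^{(n)}$ is self-adjoint. Fix such a $k$ and $\eps>0$.

By assumption, $\chi(\tau)\le f(\tau)\le\tau(k)$ for every $\tau$. By the
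definition of $\chi$, each $\tau$ therefore has an open neighborhood $O$ such
that $|\tau'(k)-\tau(k)|<\eps$ for $\tau'\in O$ and
$$
\limsup_{N\to\infty}\Bigl(\frac1{N^2}\log\Lambda_N^{\otimes n}
\{A:\|A\|_\infty\le R,\ \tau_A\in O\}+\frac n2\log N\Bigr)\le\tau(k)+\eps .
$$
Finitely many of these neighborhoods cover $\TS$, so $\pi_R(k)\le2\eps$. Hence
$\pi_R(k)\le0$, and $\eta_R(\tau)\le\tau(k)$ for every $\tau$. Taking the infimum
over $k$ gives $\eta_R\le f$. The last assertion follows from
$\chi\le\chi^*$.
\end{proof}

\end{document}
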